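\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{\bf The Number of Generalized Hantzsche--Wendt Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there are $2^{n^2/2+O(n\log^5 n)}$ closed flat $n$-manifolds with
holonomy group $(\Z/2)^{n-1}$. These are the generalized Hantzsche--Wendt
manifolds of Rossetti and Szczepa\'nski. The leading term $n^2/2$ persists for
flat manifolds of diagonal type whose holonomy has rank $n-o(n)$. The tools are
a description of the manifolds by matrices over $\F_2$, a version of the
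Sauer--Shelah lemma for an alphabet of four letters, Tur\'an's theorem and
Parseval's identity. We also construct $2^{0.7n^2}$ flat manifolds with smaller
holonomy, so those of maximal rank are a vanishing proportion of all flat
manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and an application}

Our aim is to find the rate of growth of the number $g(n)$ of closed flat
$n$-manifolds with holonomy group
$$(\Z/2)^{n-1}.$$
Manifolds are counted up to affine equivalence. By Bieberbach's theorems this is
the same as counting their fundamental groups.

A closed flat manifold is a quotient $\R^n/\Gamma$ by a torsion-free, discrete,
cocompact group of isometries. The translations in $\Gamma$ form a lattice $L$,
and the finite group $\Gamma/L$ is the \emph{holonomy group}. The manifold is of
\emph{diagonal type} if the holonomy acts by diagonal matrices in some basis of
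$L$. The holonomy cannot contain $-I$. So if it is $(\Z/2)^k$, then $k\le n-1$.
The manifolds with $k=n-1$ are called \emph{generalized Hantzsche--Wendt
manifolds}. The first examples are the Klein bottle and the three-dimensional
manifold of Hantzsche and Wendt.

Miatello and Rossetti \cite{MR} gave exponentially many orientable examples.
Rossetti and Szczepa\'nski \cite{RS} introduced the whole family, proved that it
consists of manifolds of diagonal type, and tabulated
$$g(n)=1,\ 3,\ 12,\ 123,\ 2536\qquad\text{for } n=2,\dots,6.$$
Iterated circle bundles give about $2^{n^2/2}$ examples; see \cite{MPR}, and
\cite{CMO} for the classification of these bundles. In the other direction, the
structure theorem of \cite{RS} describes each manifold by about $n^2$ bits. We
know of no better upper bound in the literature. This leaves the growth of
$\log_2 g(n)$ between $n^2/2$ and $n^2$. The first theorem closes the gap.

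\begin{theorem}\label{main}
We have
$$\log_2 g(n)=\frac{n^2}{2}+O(n\log^5 n).$$
More precisely, the first Betti number of a generalized Hantzsche--Wendt
manifold is $0$ or $1$, and the same formula holds for each of these two classes.
\end{theorem}

The manifolds with first Betti number $0$ are not iterated circle bundles, so the
upper bound cannot come from the classification of such bundles.

Let $f(n,k)$ be the number of flat $n$-manifolds of diagonal type with holonomy
$(\Z/2)^k$. The leading term in Theorem \ref{main} is stable when the rank drops.

\begin{theorem}\label{near}
Uniformly for $n/2\le k\le n-1$,
$$\log_2 f(n,k)=\frac{n^2}{2}+O\big(n^{9/5}(n-k+\log n)^{1/5}\big).$$
In particular, $f(n,k)=2^{n^2/2+o(n^2)}$ whenever $k=n-o(n)$.
\end{theorem}

As an application we compare these families with all flat manifolds.

\begin{theorem}\label{rare}
For large $n$ there are at least $2^{0.7n^2}$ flat $n$-manifolds of diagonal
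type. The proportion of generalized Hantzsche--Wendt manifolds among them is at
most $2^{-n^2/5}$.
\end{theorem}

Two related questions are not settled here. We do not determine the growth of
$f(n,k)$ when $k/n$ tends to a number less than $1$. Nor do we determine the
growth of the number of orientable manifolds in Theorem \ref{main}; for them we
obtain only the upper bound.

\subsection{Counting methods and notation}

From now on logarithms have base $2$, all implied constants are absolute, and
$[n]=\{1,\dots,n\}$. We identify a subset of $[n]$ with its indicator vector in
$\F_2^n$. Besides Bieberbach's theorems we use one result on flat manifolds.

\begin{theorem}[Rossetti--Szczepa\'nski \cite{RS}]\label{RSthm}
A closed flat $n$-manifold with holonomy group $(\Z/2)^{n-1}$ is of diagonal type.
\end{theorem}

Thus $g(n)=f(n,n-1)$. The upper bounds come from counting the following objects.
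Let $M$ be an $n\times n$ matrix and $\lambda$ a $c\times n$ matrix, both over
$\F_2$. We call $(M,\lambda)$ a \emph{free pair of defect $c$} if there is no
$x\in\F_2^n$ such that
\begin{equation}\label{bad}
x\ne0,\qquad \lambda x=0,\qquad (Mx)_j=0\ \text{ for all $j$ with } x_j=1 .
\end{equation}
The last condition says that the principal submatrix of $M$ on the set $x$ has
all its row sums equal to zero. We write $F(n,c)$ for the number of free pairs.
When $\lambda$ is fixed we also say that $M$ is free.

Free pairs of defect $0$ correspond to acyclic directed graphs, and they were
counted by Choi \cite{Ch}. For positive defect we count without classifying. The
entries $(M_{ij},M_{ji})$ form a letter of the alphabet $\F_2^2$, and we have to
show that a letter carries on average one bit of information rather than two. If
it carried more, we could adjust the row sums of some principal submatrix
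independently and so solve (\ref{bad}).

Shattered sets are a known tool for counting hereditary classes of graphs; see
\cite{ABBM}. In Section 5 we use the double count of K\H{o}v\'ari, S\'os and
Tur\'an \cite{KST}. The use of Parseval's identity in Section 6 is the standard
extraction of random bits from a block source by inner products; see \cite{CG}.

\section{Shattered sets}

Let $\cF\subset Q^I$ be a set of words in a finite alphabet $Q$, indexed by a
finite set $I$. When $Q=\F_2$, a set $E\subset I$ is \emph{shattered} if every
word on $E$ is the restriction of a member of $\cF$. When $Q=\F_2^2$, we call $E$
\emph{loose} if there are three-element sets $Q_e\subset Q$, for $e\in E$, such
that every word in $\prod_{e\in E}Q_e$ is the restriction of a member of $\cF$.

\begin{theorem}\label{sauer}
(a) If $Q=\F_2$, there are at least $|\cF|$ shattered sets.

(b) If $Q=\F_2^2$ and every loose set has at most $d$ elements, then
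$$|\cF|\le 2^{|I|}\,(2|I|+1)^d .$$
\end{theorem}

Part (a) is Pajor's form of the Sauer--Shelah lemma \cite{Pa}. Part (b) is a
variant of a lemma of Daniely, Schapira and Shahaf \cite{DSS}. We include a
common proof.

\begin{proof}
Fix $\ell\ge1$. A \emph{box} of $\cF$ is a set $E\subset I$ together with
$(\ell+1)$-element sets $Q_e\subset Q$, for $e\in E$, such that every word in
$\prod Q_e$ is the restriction of a member of $\cF$. We claim that
\begin{equation}\label{box}
|\cF|\le\sum_{\text{boxes}}\ell^{\,|I|-|E|}.
\end{equation}
This is clear for $I=\emptyset$. Otherwise pick $i\in I$ and let $\cF'$ be the
set of restrictions to $I\setminus\{i\}$. For an $(\ell+1)$-element set
$P\subset Q$, let $\cF_P$ consist of the words of $\cF'$ that extend to a member
of $\cF$ by every letter of $P$. Since $m\le\ell+\binom m{\ell+1}$ for all $m$,
$$|\cF|\le\ell\,|\cF'|+\sum_P|\cF_P| .$$
A box of $\cF'$ is a box of $\cF$ that does not contain $i$. A box of $\cF_P$
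becomes a box of $\cF$ when we adjoin $i$ with $Q_i=P$. These boxes of $\cF$ are
all different, so (\ref{box}) follows by induction on $|I|$.

For (a) take $\ell=1$. For (b) take $\ell=2$. There are at most
$\binom{|I|}{i}4^i$ boxes with $|E|=i$, and
$\sum_{i\le d}\binom{|I|}{i}2^i\le(2|I|+1)^d$.
\end{proof}

\section{Flat manifolds of diagonal type}

The description in this section is well known; compare \cite{PS}. Let $\cD$ be
the group of the four maps
$$t\mapsto(-1)^w\,t+a/2,\qquad (a,w)\in\F_2^2,$$
of the circle $\R/\Z$. Composition corresponds to addition in $\F_2^2$. A
subgroup $G\subset\cD^n$ acts on $T^n=\R^n/\Z^n$ and carries linear forms
$a_j,w_j$ for $j\in[n]$. Only the half turn in $\cD$ has no fixed point. So $G$
acts freely if and only if
\begin{equation}\label{free}
\text{for every $x\ne0$ in $G$ there is a $j$ with $a_j(x)=1$ and $w_j(x)=0$.}
\end{equation}
We call $G$ \emph{admissible} if (\ref{free}) holds and
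$w=(w_1,\dots,w_n):G\to\F_2^n$ is injective. Then $T^n/G$ is a flat manifold of
diagonal type, with lattice $\Z^n$ and holonomy $G$. Its first Betti number is
the number of indices $j$ with $w_j=0$.

\begin{proposition}\label{dict}
(a) Every flat manifold of diagonal type is affinely equivalent to $T^n/G$ for an
admissible $G$.

(b) Among the admissible groups for which $w_1,\dots,w_n$ are distinct, at most
$2^n n!$ give the same manifold.

(c) If $G$ is admissible of rank $n-1$, then $w_1,\dots,w_n$ are distinct.

(d) $f(n,n-c)\le F(n,c)$.
\end{proposition}

\begin{proof}
(a) Take a basis of the lattice in which the holonomy is diagonal. Then
$G=\Gamma/\Z^n$ is an elementary abelian $2$-group. It acts freely on $T^n$, by an
isometry on each circle. The rotations that occur on a given circle have order at
most $2$. If a reflection occurs, move the origin to one of its fixed points. Now
$G$ acts on this circle through $\cD$.

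(b) An affine equivalence lifts to a map $t\mapsto At+v$ of $T^n$, with
$A\in GL_n(\Z)$, that conjugates one group to the other. For both groups the
common eigenspaces of the linear parts are the coordinate axes. Hence $A$ is a
signed permutation matrix. The signs centralize $\cD^n$. Translation by $v_j$ on
the $j$-th circle changes nothing if $w_j=0$. Otherwise we must have
$4v_j\in\Z$, and $a_j$ is replaced by $a_j$ or by $a_j+w_j$.

(c) The image of $w$ is a hyperplane. By (\ref{free}) it does not contain
$(1,\dots,1)$. So it is not given by the equality of two coordinates.

(d) By (\ref{free}) the map $a=(a_1,\dots,a_n)$ is injective. It identifies $G$
with the kernel of a $c\times n$ matrix $\lambda$. Choose $M$ with $Mx=x+w(x)$ on
this kernel. Then (\ref{free}) says that $(M,\lambda)$ is free, and the pair
determines $G$.
\end{proof}

\section{Three families of flat manifolds}

\begin{proposition}\label{lower}
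(a) If $k\le n-1$ and $2^k\ge n$, then $f(n,k)\ge2^{\binom k2}/(2^nn!)$. This many
manifolds can be found with first Betti number $1$.

(b) For $n\ge3$ there are at least $2^{\binom{n-3}2}/(2^nn!)$ generalized
Hantzsche--Wendt $n$-manifolds with first Betti number $0$.

(c) For large $n$ there are at least $2^{0.7002n^2}$ flat $n$-manifolds of
diagonal type.
\end{proposition}

The family in (a) consists of the known iterated circle bundles. All three
constructions use triangular forms
$$\phi_1=0,\qquad \phi_j=x_{j-1}+\sum_{i\le j-2}\epsilon_{ji}x_i\quad(j\ge2),$$
with arbitrary $\epsilon_{ji}\in\F_2$. There are $2^{\binom{r-1}2}$ choices of
$\phi_1,\dots,\phi_r$. If $j$ is the least index with $x_j=1$, then
$\phi_j(x)=0$. If $\phi_1,\dots,\phi_r$ all vanish at $x$, then
$x_1=\dots=x_{r-1}=0$.

\begin{proof}
(a) Let $G=\F_2^k$. Put $a_j=x_j$ for $j\le k$ and $a_j=0$ for $j>k$. Put
$w_j=\phi_j$ for $j\le k+1$, and choose the remaining $w_j$ so that all $n$ forms
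are distinct. The two properties of the $\phi_j$ show that $G$ is admissible.
Different $\epsilon_{ji}$ give different subgroups of $\cD^n$. Now apply
Proposition \ref{dict}(b).

(b) Let $G\subset\F_2^n$ be the space of vectors of even weight, and let $r=n-2$.
Put $a_j=x_j$ for all $j$, and
$$w_j=x_n+\phi_j\quad(j\le r),\qquad w_{n-1}=x_1+\dots+x_r,\qquad w_n=x_{n-1}.$$
Suppose that $x\ne0$ violates (\ref{free}), so that $x_j=1$ implies $w_j(x)=1$.
Then
$$(x_1,\dots,x_r)\ne0\ \Rightarrow\ x_n=1\ \Rightarrow\ x_{n-1}=1\
\Rightarrow\ x_1+\dots+x_r=1,$$
where the first implication uses the least $j$ with $x_j=1$. The last statement
implies the first. Since $x\ne0$, all four hold. Then $x$ has odd weight, a
contradiction.

If $w(x)=0$, then $x_{n-1}=0$ and $x_1+\dots+x_r=0$. Hence $x_n=0$, then
$x_1=\dots=x_{r-1}=0$, and finally $x_r=0$. So $G$ is admissible. Each $w_j$ is a
non-empty sum of coordinates that omits $x_j$, so it is non-zero on $G$. The
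coordinates $x_1,\dots,x_r$ are independent on $G$, so different $\epsilon_{ji}$
give different subgroups. Apply Proposition \ref{dict}(b) and (c).

(c) Put $r=\lfloor0.315n\rfloor$, $m=n-r$, $s=\lfloor0.415m\rfloor$ and
$G=\F_2^{r+s}$. For $j\le r$ put $a_j=x_j$ and $w_j=\phi_j$. Choose the other
$2m$ forms independently and uniformly.

Condition (\ref{free}) can fail only at a vector with $x_1=\dots=x_r=0$. So it
fails with probability at most $2^s(3/4)^m$, which tends to zero because
$0.415<\log(4/3)$. The map $w$ fails to be injective with probability at most
$2^{s+1-m}$. Two of the $w_j$ coincide with probability at most $n^22^{-r-s}$.
Hence, for large $n$, at least half of the
$2^{\binom{r-1}2+2m(r+s)}$ choices embed $G$ as an admissible group with distinct
$w_j$.

Two embeddings with the same image differ by an automorphism of $G$ that fixes
the forms $x_1,\dots,x_r$. There are at most $2^{s(r+s)}$ such automorphisms. By
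Proposition \ref{dict}(b), the logarithm of the number of manifolds is at least
$$\frac{r^2}2+(2m-s)(r+s)-O(n\log n)=(0.70026\ldots)\,n^2-O(n\log n).\qedhere$$
\end{proof}

\section{Number of free pairs of defect one}

\begin{theorem}\label{one}
$\log F(n,1)\le\binom n2+O(n\log^5n)$.
\end{theorem}

In this section $\lambda=(\lambda_1,\dots,\lambda_n)$ is a single row. Call a set
$T\subset[n]$ \emph{uniform} for $M$ if $M_{ij}=M_{ij'}$ for all distinct
$i,j,j'\in T$. A subset of a uniform set is uniform. The off-diagonal entries of
$M$ on a uniform set $T$ are specified by $|T|$ bits.

\subsection{Loose sets}

Let $U$ and $W$ be disjoint subsets of $[n]$. Assume that
\begin{equation}\label{labels}
\text{$\lambda$ is constant on $U$ and on $W$, and is $1$ on $W$ if it is $1$ on $U$.}
\end{equation}
Consider a set of free matrices that all agree on $U\times U$ and on $W\times W$.
Each of them gives a word with the letter $(M_{uv},M_{vu})$ at
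$(u,v)\in U\times W$. Let $E$ be a loose set for these words, and put
$E(u)=\{v:(u,v)\in E\}$.

\begin{lemma}\label{loose}
(a) If $u\ne u'$, then $E(u)$ and $E(u')$ have at most one common element.

(b) If $|E(u)|\ge4$, then $E(u)$ is uniform.
\end{lemma}

\begin{proof}
A three-element subset of $\F_2^2$ has the form
$\{(\alpha,\beta),(\alpha+1,\beta),(\alpha,\beta+1)\}$. We call $(\alpha,\beta)$
its corner. If one coordinate is kept at its corner value, the other can be
chosen at will.

(a) Suppose that $v\ne v'$ are common elements. The set $\{u,v,u',v'\}$ lies in
the kernel of $\lambda$. Keep $M_{vu}$, $M_{u'v}$, $M_{v'u'}$, $M_{uv'}$ at their
corner values. Then $M_{uv}$, $M_{vu'}$, $M_{u'v'}$, $M_{v'u}$ can be chosen
independently, while the other twelve entries of the principal submatrix on this
set stay fixed. Each row contains one of the four adjustable entries. So all row
sums can be made zero, and one of our matrices is not free. This is a
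contradiction.

(b) For $i\in E(u)$ let $\beta_i$ be the corner value of $M_{iu}$. Let
$S\subset E(u)$ have two elements if $\lambda_u=0$, and three if $\lambda_u=1$.
By (\ref{labels}) the set $S\cup\{u\}$ lies in the kernel of $\lambda$. The sums
$r_i(S)=\sum_{j\in S}M_{ij}$, for $i\in S$, are the same for all our matrices.

Suppose that $r_i(S)=\beta_i$ for some $i\in S$. For each $j\in S\setminus\{i\}$
choose a letter with $M_{ju}=r_j(S)$. At $i$ take $M_{iu}=\beta_i$, and choose
$M_{ui}$ so that row $u$ sums to zero on $S\cup\{u\}$. All row sums on this set
now vanish, which is impossible.

Hence $r_i(S)=\beta_i+1$ for every such $S$ that contains $i$. Let $i,j,j'$ be
distinct elements of $E(u)$. As $|E(u)|\ge4$, we can take $S$ containing $i$ and
$j$ but not $j'$. Replacing $j$ by $j'$ does not change $r_i(S)$. So
$M_{ij}=M_{ij'}$.
\end{proof}

\subsection{Proof of Theorem \ref{one}}

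By Lemma \ref{loose}, a large loose set forces many uniform sets. We record the
uniform sets first. This saves enough bits to pay for the loose sets.

Let $n\ge2$, and fix $\lambda$ and the diagonal of $M$. There are $4^n$ ways to
do so. Put
$$t=4\lceil\log 2n\rceil+1,\qquad h=1+\lceil\log n\rceil,\qquad A=2h\log n .$$
For each free $M$ choose a maximal collection of uniform $t$-element sets, no two
of which share more than one element. The \emph{record} of $M$ consists of these
sets and of the off-diagonal entries on them. A record with $p$ sets covers
$P=p\binom t2$ unordered pairs of indices. The number of such records is at most
\begin{equation}\label{records}
(2n)^{tp}\le2^{P/2}.
\end{equation}
Fix a record, and let $\cM$ be the set of free matrices that have it. By
maximality, every $t$-element set that is uniform for a member of $\cM$ contains
a covered pair.

Split $[n]$ into $U=\{j:\lambda_j=0\}$ and $W=\{j:\lambda_j=1\}$. Then repeatedly
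split every part with at least two elements into two parts $U,W$ whose sizes
differ by at most one. There are at most $h$ rounds. Every splitting satisfies
(\ref{labels}), and every pair of indices is separated by exactly one splitting.

We choose a member of $\cM$ one splitting at a time, starting with the last
round. When we reach $(U,W)$, the entries on $U\times U$ and $W\times W$ have
been chosen. Let $I$ be the set of pairs in $U\times W$ that are not covered. Let
$\cF$ be the set of words on $I$ given by the members of $\cM$ that agree with
all earlier choices.

Let $E$ be loose for $\cF$, and put $d_u=|E(u)|$. Since $t\ge4$,
Lemma \ref{loose}(b) shows that any $t$ elements of $E(u)$ contain a covered
pair. By Tur\'an's theorem, $E(u)$ contains at least $d_u^2/2t-d_u/2$ covered
pairs. By Lemma \ref{loose}(a), no pair lies in two of the sets $E(u)$. So if
$P_W$ is the number of covered pairs inside $W$, then
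$$|E|^2\le|U|\sum_{u\in U}d_u^2\le t\,|U|\,\big(|E|+2P_W\big).$$
Therefore
$$|E|\le t|U|+\sqrt{2t|U|P_W}.$$
We have $2|I|+1\le n^2$, so Theorem \ref{sauer}(b) gives
$$\log|\cF|\le|I|+2\log n\,\Big(t|U|+\sqrt{2t|U|P_W}\Big).$$
The right side does not depend on the earlier choices. Within one round
$\sum|U|\le n$ and $\sum P_W\le P$. Over all rounds $\sum|I|=\binom n2-P$. By the
Cauchy--Schwarz inequality,
$$\log|\cM|\le\binom n2-P+A\Big(tn+\sqrt{2tnP}\Big)
\le\binom n2-\frac P2+(A+A^2)\,tn .$$
The term $-P/2$ cancels the bound (\ref{records}). There are at most $n^2$ values
of $p$. Thus
$$\log F(n,1)\le\binom n2+(A+A^2)\,tn+2n+2\log n=\binom n2+O(n\log^5n).$$
This proves Theorem \ref{one}. \qed

\section{Number of free pairs of small defect}

\begin{theorem}\label{small}
For $n\ge2$ and $1\le c\le n$,
$$\log F(n,c)\le\frac{n^2}2+O\big(n^{9/5}(c+\log n)^{1/5}\big).$$
\end{theorem}

When $c$ is large, the kernel of $\lambda$ need not contain any small set. So we
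have to find solutions of (\ref{bad}) with large support.

Put $c'=c+3\log n+3$ and $\delta=(c'/n)^{1/5}$. We must show that
$\log F(n,c)\le n^2/2+O(\delta n^2)$. Trivially $\log F(n,c)\le2n^2$, so we may
assume that $\delta$ is less than a small absolute constant. Put
$s=\lceil\delta^3n\rceil$. Then
\begin{equation}\label{par}
\delta^2s\ge c',\qquad c+1\le s\le2\delta^3n,\qquad
2^{s+c}\sum_{i\le2s}\binom ni\le2^{\delta^2n-1}.
\end{equation}
The last inequality holds because
$s+c+1+2s\log(en/2s)=O\big(\delta^3\log(1/\delta)\,n\big)$.

\begin{lemma}\label{block}
Fix $\lambda$, and disjoint sets $U,W\subset[n]$ with $|W|\le s$. Consider the
free matrices with given blocks $M_U$ on $U\times U$ and $M_W$ on $W\times W$.
Let $X$ be the block on $W\times U$ and $Y$ the block on $U\times W$. The set
$\cF$ of pairs $(X,Y)$ that occur satisfies
$$\log|\cF|\le(1+\delta)|U||W|+\delta sn .$$
\end{lemma}

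\begin{proof}
Suppose not. For $U'\subset U$ and $W'\subset W$, let $\cF(U',W')$ be the set of
restrictions of the members of $\cF$. Choose $U',W'$ so that
$$\log|\cF(U',W')|-(1+\delta)|U'||W'|$$
is maximal. Rename these sets $U,W$, and restrict $\cF$, $M_U$ and $M_W$
accordingly. The maximum exceeds $\delta sn$ and is at most $|U||W|$. Hence
$|U|>\delta n$ and $|W|>\delta s$.

\medskip\noindent\emph{Erasing a row.}
Let $u\in U$. By maximality,
$|\cF(U\setminus\{u\},W)|\le2^{-(1+\delta)|W|}|\cF|$. The column of $X$ indexed
by $u$ has at most $2^{|W|}$ values. So if we erase row $u$ of $Y$ in every
member of $\cF$, the number of different results is at most
\begin{equation}\label{eraseY}
2^{-\delta|W|}|\cF|\le2^{-c'}|\cF| .
\end{equation}
In the same way, erasing a given row of $X$ leaves at most
\begin{equation}\label{eraseX}
2^{-\delta|U|}|\cF|\le2^{-\delta^2n}|\cF|
\end{equation}
different results.

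\medskip\noindent\emph{Choice of $X$.}
Let $\Lambda\subset\F_2^U$ be spanned by the rows of $\lambda$, restricted to
$U$. By a \emph{combination} we mean the sum of a non-empty set of rows of $X$
and a vector of $\Lambda$. There are at most $2^{s+c}$ ways to form one. Call $X$
\emph{spread} if every combination has more than $2s$ non-zero coordinates.

If the set of rows, the vector of $\Lambda$ and the value of the combination are
given, then any one of these rows is determined by the others. By (\ref{eraseX})
and (\ref{par}), at most half of the members of $\cF$ have an $X$ that is not
spread. Discard them.

Put $K=2^{c+1}n^2$. For $u\in U$, group the remaining pairs into classes that
agree outside row $u$ of $Y$. As long as some non-empty class, for some $u$, has
fewer than $K$ members, discard it. By (\ref{eraseY}) this removes at most
$nK2^{-c'}|\cF|=|\cF|/4$ pairs in all. So some pair survives. Fix its $X$, and
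let $\cY$ be the set of those $Y$ for which $(X,Y)$ survives. In any member of
$\cY$, any single row can take at least $K$ values without leaving $\cY$.

\medskip\noindent\emph{Choice of a vector on $W$.}
Start with a fixed member of $\cY$. For each $u\in U$ in turn, replace row $u$ by
a value chosen uniformly among those that keep the matrix in $\cY$. Call the
result $Y$, and its rows $Y_u$. For $z\in\F_2^W$, let $b_u(z)$ be the absolute
value of the expectation of $(-1)^{Y_u\cdot z}$, conditioned on the earlier
steps. Parseval's identity gives
$$\sum_zb_u(z)^2\le2^{|W|}/K .$$
At least $2^{|W|-c}$ vectors $z\in\F_2^W$ satisfy $\lambda z=0$. The mean of
$b_u(z)$ over them is therefore at most $(2^c/K)^{1/2}<1/n$. So we can fix $z$
with $\lambda z=0$ for which the expectation of $\sum_ub_u(z)$ is less than $1$.

Given the earlier steps, the bit $Y_u\cdot z$ is at total variation distance
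$b_u(z)/2$ from a uniform bit. Summing over $u$, we see that $Yz$ is at distance
less than $1/2$ from the uniform distribution on $\F_2^U$. Hence the set
$\{Yz:Y\in\cY\}$ has more than $2^{|U|-1}$ elements. In particular $z\ne0$.

\medskip\noindent\emph{Choice of a vector on $U$.}
By Theorem \ref{sauer}(a), the set $\{Yz:Y\in\cY\}$ shatters more than half of
all subsets $T\subset U$. Since $X$ is spread, the proportion of subsets $T$ on
which some combination vanishes is at most $2^{s+c-2s}\le1/2$. Fix a shattered
$T$ on which no combination vanishes. Then $X$ maps
$\{x\in\F_2^T:\lambda x=0\}$ onto $\F_2^W$. Choose $x$ in this space with
$$Xx=M_Wz .$$
As $T$ is shattered, there is $Y\in\cY$ with
$$(Yz)_u=(M_Ux)_u\qquad\text{for all }u\in T .$$
Let $M$ be a free matrix with the blocks $M_U,M_W,X,Y$. The vector $x+z$ is
non-zero, is supported in $T\cup W$, and lies in the kernel of $\lambda$. The
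vector $M(x+z)$ vanishes on $T\cup W$. So $x+z$ solves (\ref{bad}), a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Divide $[n]$ into at most $2n/s$ sets $W_1,W_2,\dots$ of size at most $s$. Choose
$\lambda$ and the blocks of $M$ on all the $W_i\times W_i$. This takes at most
$cn+sn$ bits. Then apply Lemma \ref{block} successively, with $W=W_i$ and
$U=W_1\cup\dots\cup W_{i-1}$. We obtain
$$\log F(n,c)\le cn+sn+(1+\delta)\frac{n^2}2+2\delta n^2
=\frac{n^2}2+O(\delta n^2).\qedhere$$
\end{proof}

\section{Number of flat manifolds}

We now combine the bounds.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{RSthm}, Proposition \ref{dict}(d) and Theorem \ref{one},
$$\log g(n)\le\log F(n,1)\le\frac{n^2}2+O(n\log^5n).$$
By Proposition \ref{dict}(c) at most one of the forms $w_j$ is zero, so the first
Betti number is $0$ or $1$. Parts (a) and (b) of Proposition \ref{lower} give
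$2^{n^2/2-O(n\log n)}$ manifolds of each kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Put $c=n-k$. The upper bound follows from Proposition \ref{dict}(d) and
Theorem \ref{small}. Since $2^k\ge2k\ge n$, Proposition \ref{lower}(a) applies
and gives
$$\log f(n,k)\ge\frac{n^2}2-O\big(n(c+\log n)\big).$$
This error is within the stated one, because $c+\log n\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rare}]
Proposition \ref{lower}(c) gives $2^{0.7002n^2}$ manifolds of diagonal type. By
Theorem \ref{main}, $g(n)\le2^{0.5002n^2}$ for large $n$.
\end{proof}

\begin{small}
\begin{thebibliography}{ABBM}

\bibitem[ABBM]{ABBM} N.~Alon, J.~Balogh, B.~Bollob\'as, R.~Morris,
The structure of almost all graphs in a hereditary property,
J. Combin. Theory Ser. B 101 (2011).

\bibitem[Ch]{Ch} S.~Choi,
The number of small covers over cubes,
Algebr. Geom. Topol. 8 (2008).

\bibitem[CMO]{CMO} S.~Choi, M.~Masuda, S.~Oum,
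Real Bott manifolds and acyclic digraphs,
Trans. Amer. Math. Soc. 369 (2017).

\bibitem[CG]{CG} B.~Chor, O.~Goldreich,
Unbiased bits from sources of weak randomness and probabilistic communication
complexity, SIAM J. Comput. 17 (1988).

\bibitem[DSS]{DSS} A.~Daniely, M.~Schapira, G.~Shahaf,
Inapproximability of truthful mechanisms via generalizations of the VC dimension,
Proc. 47th ACM Symposium on Theory of Computing (2015).

\bibitem[KST]{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, P.~Tur\'an,
On a problem of K.~Zarankiewicz,
Colloq. Math. 3 (1954).

\bibitem[MPR]{MPR} R.~J.~Miatello, R.~A.~Podest\'a, J.~P.~Rossetti,
$\Z_2^k$-manifolds are isospectral on forms,
Math. Z. 258 (2008).

\bibitem[MR]{MR} R.~J.~Miatello, J.~P.~Rossetti,
Isospectral Hantzsche--Wendt manifolds,
J. Reine Angew. Math. 515 (1999).

\bibitem[Pa]{Pa} A.~Pajor,
Sous-espaces $\ell_1^n$ des espaces de Banach,
Travaux en Cours 16, Hermann, Paris, 1985.

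\bibitem[PS]{PS} J.~Popko, A.~Szczepa\'nski,
Cohomological rigidity of oriented Hantzsche--Wendt manifolds,
Adv. Math. 302 (2016); arXiv:1303.2807.

\bibitem[RS]{RS} J.~P.~Rossetti, A.~Szczepa\'nski,
Generalized Hantzsche--Wendt flat manifolds,
Rev. Mat. Iberoamericana 21 (2005); arXiv:math/0208205.

\end{thebibliography}
\end{small}

\end{document}
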